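\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\CG}{\mathbf{C}}
\newcommand{\DG}{\mathbf{D}}
\newcommand{\UG}{\mathbf{U}}
\newcommand{\VG}{\mathbf{V}}
\newcommand{\SG}{\mathbf{S}}

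\title[Reconstruction from a Weierstrass point]{Genus 3 hyperelliptic curves and their invariants: reconstruction from a Weierstrass point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lercier and Ritzenthaler showed how to recover a hyperelliptic curve of genus $3$, its automorphism group and its fields of definition from its Shioda invariants, in characteristic $0$ or at least $11$. We give a proof that uses no machine computation. It rests on a single resolvent of degree $24$, which serves on all the strata.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An elliptic curve can be written down from its $j$-invariant, and the same number tells its automorphism group. For a hyperelliptic curve $y^2=f(x)$ of higher genus, the role of $j$ is played by the invariants of the binary form $f$. The way back from the invariants to an equation is needed whenever a curve is first met as a point of a moduli space, as in the method of complex multiplication.\smallskip

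In genus $2$, Mestre \cite{Mes91} attached to three covariants of order $2$ a conic and a divisor on it, both computable from the invariants. They give back the curve provided the conic is non-singular. Cardona and Quer \cite{CQ05} dealt with the remaining curves.\smallskip

Genus $3$ was settled by Lercier and Ritzenthaler \cite{LR12}. Their main result, summarized in \cite[\S4.5]{LR12}, finds the automorphism group and a model from the invariants, and describes the fields over which this can be done. The proof takes the eleven strata of the moduli space one at a time. Equations and models are found by interpolation and then certified by computer, and the existence of a non-singular conic comes from a Gr\"obner basis calculation with $364$ determinants. The arithmetic part adds Weil descent and theorems of D\`ebes--Emsalem \cite{DE99} and Huggins \cite{Hug05}.\smallskip

With Sijsling, the same authors later lowered the degrees of the extensions needed on two strata, from $3$ to $1$ and from $8$ to $2$ \cite{LRS13,LRS16}. Bouchet \cite{Bou24} extended Mestre's method to forms in more variables. In characteristic $0$, the existence of the conic also follows from a result of Panyushev, in the form given in \cite[Prop.~3.1]{Dom08}. That argument needs linear reductivity, which $\SL_2$ lacks in positive characteristic, and it gives nothing on the eight strata where every conic is singular.\medskip

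We start from a different remark. A covariant of $f$ may degenerate, and this is the source of the case distinctions, but the roots of $f$ never collide. Sending a root to infinity brings $f$ to the shape
\[
F_a=x^7z+a_2x^5z^3+a_3x^4z^4+\cdots+a_7z^8,\qquad a=(a_2,\ldots,a_7),
\]
and for \emph{every} octic with simple roots this is achieved by exactly $24$ elements of $\SL_2/\{\pm1\}$. A product over these elements gives the models and the automorphism group. A sum over them gives the conic. We obtain the following statement, which is the result of \cite{LR12} together with the two later improvements.

\begin{maintheorem}
Let $k$ be a field of characteristic $0$ or $p\ge11$ and $K=\bar k$. Let $C:y^2=f(x,z)$ be a hyperelliptic curve of genus $3$ over $K$ whose invariants $j_i=J_i(f)$ lie in $k$. Put $d=\gcd\{i: j_i\neq0\}$.
\begin{enumerate}
\item The resolvent $\Phi$ defined by \eqref{eq:Phi} has coefficients which are universal polynomials in the $j_i$ and the inverse of the discriminant. It is a product of $24$ linear forms $T-\sum a_iu_i$, which all occur with the same multiplicity $m$. Each of them gives a model $y^2=F_a$ of $C$.
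\item The pair $(m,d)$ determines $\Aut(C)$, according to Table~\ref{tab:aut}. The strata are described by the equations \eqref{eq:strata}.
\item Some triple of covariants of order $2$ gives a non-singular conic if and only if $m=1$, that is, if and only if $\Aut(C)$ is $\CG_2$, $\CG_4$ or $\CG_{14}$. The triple can be taken in any generating family of the covariants of order $2$, or in a list of seven triples independent of $C$.
\item From the $j_i$ one can construct the following models of $C$.
\begin{itemize}
\item On the strata of dimension at most $2$, a hyperelliptic equation over $k$.
\item If $\Aut(C)=\DG_4$, a hyperelliptic equation over an extension of degree at most $2$.
\item If $\Aut(C)=\CG_2$, a model over $k$. In this case $C$ has a hyperelliptic equation over $k$ if and only if one, or equivalently each, of the non-singular conics has a $k$-point.
\end{itemize}
\item If $k=\FF_q$, one can always construct a hyperelliptic equation over $k$. Each stratum of dimension $0$, $1$, $2$ contains respectively $1$, $q-3$, $q^2-2q+2$ geometric isomorphism classes of curves over $\FF_q$.
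\end{enumerate}
\end{maintheorem}

One may take for $k$ the field of moduli of $C$ (Section~\ref{sec:moduli}). The quadratic extension for $\DG_4$ cannot be avoided, because Huggins found curves in this stratum with no model over their field of moduli \cite[Chap.~5]{Hug05}.\smallskip

Beyond textbook facts, we quote only what is needed to state the problem: a set of generators of the invariants, and the list of the eleven groups. Our formulas are products and sums, and we do not expand them in the $J_i$. Thus we do not rederive the particular polynomials printed in \cite{LR12}, nor its particular list of $19$ triples. Part (2) gives other equations for the same strata, and part (3) gives a shorter list, obtained by a dimension argument. The expressions of \cite{LR12} have small degree and remain the ones to use in an implementation.\smallskip

Several of the tools are old. The equation $y^2=F_a$ is the usual one for a curve with a marked Weierstrass point \cite{Loc94}. The forms $F_a$ make up a cross-section of finite degree, as in the algebraic moving frames of Hubert and Kogan \cite{HK07}; what we exploit is that the degree is the same on all the orbits under study. The polynomial $\Phi$ is a Chow form, used as in Noether's work on finite groups \cite{Noe16}. Descending the quotient by the automorphism group is the idea of \cite{DE99,Hug05}, and the parameters of Sections~\ref{sec:dim2} and~\ref{sec:dim3} are close to the dihedral invariants of \cite{GSS05,LRS16}.\bigskip

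\noindent{\bf Notation and convention.}
The fields $k$ and $K$ are as in the Theorem, and $k_0$ is their prime field. We write the proofs for $k$ perfect, with $\Gamma=\Gal(K/k)$, and lift this restriction in Remark~\ref{rem:imperfect}. A \emph{model} of $C$ is a curve $K$-isomorphic to $C$, and a \emph{hyperelliptic equation} is a model of the form $y^2=g(x,z)$. Groups are named as in \cite{LR12}: $\CG_n$ and $\DG_n$ are cyclic and dihedral of order $n$, and $\UG_6$, $\VG_8$ have orders $24$, $32$. We write $\zeta_n$ for a primitive $n$-th root of unity.

\section{Invariants and normal forms}

\subsection{Terminology}

The group $\PGL_2(K)=\SL_2(K)/\{\pm1\}$ acts on binary forms of even degree by substitution, $f\mapsto f\circ M$, where $M$ is always taken of determinant $1$. An octic $f=\sum c_nx^nz^{8-n}$ is \emph{separable} if its discriminant $\Delta$, an invariant of degree $14$, is non-zero. We then write $W\subset\PP^1$ for its set of roots, and put
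\[
G=\{M\in\PGL_2(K): M(W)=W\},\qquad S=\{M\in G: f\circ M=f\}.
\]
Two hyperelliptic curves are isomorphic if and only if their sets $W$ are projectively equivalent, and $G$ is the quotient of $\Aut(C)$ by the hyperelliptic involution.

Let $\ii\subset k_0[c_0,\ldots,c_8]$ be the ring of invariants of $\SL_2(K)$. It has dimension $6$. It is generated by Shioda's invariants $J_2,\ldots,J_{10}$, with $\deg J_i=i$ (\cite{Shi67}; see \cite[\S2.3]{LRS13} for the range $p\geq 11$). We use nothing else about them. The proofs apply word for word to any finite set of homogeneous generators, $d$ being the gcd of the degrees of those which do not vanish at $f$.

A \emph{covariant of order $2$} is a polynomial map $q$ over $k_0$ from octics to quadratic forms such that $q(f\circ M)=q(f)\circ M$. We do not require it to be homogeneous in $f$.

\subsection{Weighted projective spaces}

Given positive weights $w_i$, the \emph{class} of a non-zero vector $b\in K^n$ is the set of vectors $(\rho^{w_i}b_i)$ with $\rho\in K^*$. We put $e(b)=\gcd\{w_i: b_i\ne0\}$. The following normalization is the one used in \cite[\S1.4]{LR12}.

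\begin{lemma}\label{lem:wps}
A class fixed by $\Gamma$ has an explicit representative in $k^n$.
\end{lemma}
\begin{proof}
Write $e=e(b)=\sum n_iw_i$ and $\Lambda=\prod b_i^{n_i}$, where $i$ runs over the indices with $b_i\neq0$. The vector $(b_i/\Lambda^{w_i/e})$, with zero entries left as they are, lies in the class of $b$. It does not change when $b$ is replaced by another vector of its class, such as $\sigma b$ for $\sigma\in\Gamma$. So it is fixed by $\Gamma$.
\end{proof}

\subsection{Frames of a binary octic}

\begin{definition}
A \emph{frame} of a separable octic $f$ is an element $M\in\PGL_2(K)$ such that $f\circ M=F_a$ for some $a=a(M)\in K^6$. We say that $M$ lies \emph{above} the root $M(\infty)$ of $f$.
\end{definition}

\begin{lemma}\label{lem:frames}
A separable octic has $24$ frames, three above each root. Let $h$ be a polynomial over $k_0$ in the $c_n$, the entries of $M$ and possibly further variables, and assume that $h$ is even in $M$. Then the coefficients of $\prod_M(T-h)$, the product being over the frames, are given by elements of $k_0[c_0,\ldots,c_8][1/\Delta]$.
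\end{lemma}
\begin{proof}
Assume first that $c_8\ne0$ and write $f(x)=f(x,1)$. The matrices of determinant $1$ which send $\infty$ to a root $r$ are
\[
M=\begin{bmatrix} rt&(r\eta-1)/t\\ t&\eta/t\end{bmatrix},\qquad t\in K^*,\ \eta\in K,
\]
and Taylor's formula gives
\[
f\circ M=-t^6f'(r)\,x^7z+t^4\bigl(\tfrac12f''(r)-7\eta f'(r)\bigr)\,x^6z^2+\cdots.
\]
So $M$ is a frame if and only if $\eta=f''(r)/(14f'(r))$ and $\tau=t^2$ satisfies $\tau^3f'(r)=-1$. This leaves three matrices up to sign.

Now let $R=k_0[c_0,\ldots,c_8][1/(c_8\Delta)]$. The algebra
\[
R[r,\tau]\big/\bigl(f(r),\ \tau^3f'(r)+1\bigr)
\]
is free of rank $24$ over $R$, because $f'(r)$ is a unit modulo $f(r)$. Its points above a given octic are the $24$ frames. Since $h$ is even in $M$, it defines an element of this algebra, and $\prod_M(T-h)$ is its characteristic polynomial. The coefficients are therefore in $R$.

A change of coordinates over $k_0$ replaces $c_8=f(1,0)$ by the value of $f$ at any other point of $\PP^1(k_0)$. There are more than eight such points, so the corresponding open sets cover $\{\Delta\ne0\}$. Hence the count holds, and the coefficients are regular, on all of $\{\Delta\ne0\}$.
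\end{proof}

We give $a_i$ the weight $i$. Note that $a\neq0$ when $F_a$ is separable.

\begin{lemma}\label{lem:orbits}
Two frames $M$, $M'$ lie above the same orbit of $G$ in $W$ if and only if $a(M)$ and $a(M')$ have the same class. This orbit has $\#G/e(a(M))$ elements.
\end{lemma}
\begin{proof}
Put $a=a(M)$ and $a'=a(M')$. By $N\mapsto M^{-1}NM'$, the elements of $G$ sending $M'(\infty)$ to $M(\infty)$ correspond to the maps $x\mapsto\rho x+\kappa$ which carry the finite roots of $F_{a'}$ onto those of $F_a$. Both sets of seven roots have sum $0$. So the conditions are $\kappa=0$ and $a_i=\rho^ia'_i$ for all $i$. For $M'=M$ there are $e(a)$ solutions, and this is the order of the stabilizer of $M(\infty)$.
\end{proof}

\section{Reconstruction of binary octics}

\subsection{The resolvent}

With variables $T,u_2,\ldots,u_7$, we define the \emph{resolvent} of $f$ by
\begin{equation}\label{eq:Phi}
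\Phi=\prod_{M\text{ frame of }f}\Bigl(T-\sum_{i=2}^7a_i(M)\,u_i\Bigr).
\end{equation}
Let $\Sigma\subset K^6$ be the set of the vectors $a(M)$. Part (1) of the Theorem is the following statement.

\begin{proposition}\label{prop:Phi}
The coefficients of $\Phi$ are given by elements of $\ii[1/\Delta]$, and
\[
\Phi=\prod_{a\in\Sigma}\Bigl(T-\sum a_iu_i\Bigr)^m\qquad\text{with } m=\#S.
\]
\end{proposition}
\begin{proof}
The frames of $f\circ N$ are the $N^{-1}M$, and they give the same forms $F_a$. So $\Phi$ is invariant, and by Lemma~\ref{lem:frames} a power of $\Delta$ times $\Phi$ has coefficients in $\ii$. Finally, $f\circ M'=f\circ M$ if and only if $M'\in SM$.
\end{proof}

\begin{corollary}\label{cor:sep}
Two separable octics with the same invariants are $\SL_2(K)$-equivalent. In particular $\Sigma$ is the set of solutions of the equations $J_i(F_a)=j_i$. If the $j_i$ lie in $k$, then $\Sigma$ is stable under $\Gamma$, and every conjugate $\sigma f$ is $\SL_2(K)$-equivalent to $f$.
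\end{corollary}
\begin{proof}
The two octics have the same resolvent, so they are equivalent to the same forms $F_a$. The other assertions follow, since an octic with invariants $j_i$ has the same discriminant as $f$.
\end{proof}

\begin{remark}
The expression of $\Phi$ in the $J_i$ is obtained once and for all, from the characteristic polynomial of Lemma~\ref{lem:frames} and linear algebra. For a single curve one can do without it, by solving the equations $J_i(F_a)=j_i$ and putting $m=24/\#\Sigma$.
\end{remark}

\subsection{Covariants of order 2}

The second transvectant $(\ ,\ )_2$ is, up to a constant, the non-degenerate bilinear form attached to the discriminant of binary quadratic forms. Mestre's conic for three covariants $q_1,q_2,q_3$ is $\sum A_{ij}x_ix_j=0$, where $A_{ij}=(q_i,q_j)_2\in\ii$. Since $A$ is a Gram matrix, the conic is non-singular at $f$ if and only if the $q_i(f)$ are linearly independent.

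For a monomial $P$ in $a_2,\ldots,a_7$, consider the sum over the frames
\begin{equation}\label{eq:qP}
q_P(f)=\sum_{M}P(a(M))\cdot\bigl(z^2\circ M^{-1}\bigr).
\end{equation}
As the frames of $f\circ N$ are the $N^{-1}M$, we have $q_P(f\circ N)=q_P(f)\circ N$. By Lemma~\ref{lem:frames}, a power of $\Delta$ times $q_P$ is a covariant of order $2$.

\begin{proposition}\label{prop:cov}
If $m=1$, the $q_P(f)$ with $\deg P\le23$ span the space of quadratic forms. If $m>1$, any three covariants of order $2$ are dependent at $f$.
\end{proposition}
\begin{proof}
If $m=1$, the $24$ points $a(M)$ are distinct. By Lagrange interpolation, the span of the $q_P(f)$ then contains each form $z^2\circ M^{-1}$. This is the square of a linear form vanishing at $M(\infty)$, and three such squares with distinct roots are independent. If $m>1$, the value of every covariant is fixed by the non-trivial group $S$, whereas $\PGL_2(K)$ acts faithfully on quadratic forms.
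\end{proof}

\begin{corollary}\label{cor:lists}
If $m=1$, every family which generates the $\ii$-module of covariants of order $2$ contains a triple independent at $f$. Moreover there are seven triples such that, for every separable $f$ with $m=1$, one of them is independent at $f$.
\end{corollary}
\begin{proof}
The values at $f$ of the generators span the values of all the covariants, whence the first claim.

The determinant of a triple is an invariant. Let $Y\subset\Spec\ii$ be the open set where $\Delta$ and at least one determinant are non-zero. By Proposition~\ref{prop:cov} it contains the image of every $f$ with $m=1$. Suppose that some triples have been chosen, and let $Y'\subset Y$ be the common zero set of their determinants. Take distinct maximal ideals $\mathfrak m_l$ in $Y'$, at least one on each irreducible component, and triples $\mathbf q_l$ with $\det\mathbf q_l\notin\mathfrak m_l$. Take $\varepsilon_l\in\ii$ congruent to $1$ modulo $\mathfrak m_l$ and to $0$ modulo the other ideals. The determinant of $\sum\varepsilon_l\mathbf q_l$ lies in no $\mathfrak m_l$, so adding this triple lowers $\dim Y'$. As $\dim Y=6$, the set $Y'$ is empty after seven steps.
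\end{proof}

For the $14$ fundamental covariants of order $2$, the first claim says that one of the $364$ determinants considered in \cite{LR12} is non-zero.

\section{Automorphism groups and strata}

\subsection{The list of groups}

The automorphism groups of hyperelliptic curves of genus $3$ are known \cite{MSSV02,GSS05}: each curve has the groups $\Aut(C)$ and $G$ of exactly one row of Table~\ref{tab:aut}, and a model of the shape shown in that row. The list is the same for $p\ge11$ as in characteristic $0$, since $G$ permutes eight points faithfully and so has order prime to $p$. The \emph{stratum} of a row is the set of curves with exactly that group.

On the models shown, $G$ is generated by a map $x\mapsto\zeta_nx$ and, in the dihedral cases, by $x\mapsto1/x$. The exception is the last row, where $G$ is the rotation group of a cube with vertex set $W$. This gives the column of orbit sizes. The last column is what we have to prove.

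\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|l|c|c|}
\hline
$\Aut(C)$ & $G$ & dim. & $f(x,1)$ & orbits of $G$ in $W$ & $(m,d)$\\
\hline\hline
$\CG_2$ & $\{1\}$ & 5 & any & eight points & $(1,1)$\\
$\DG_4$ & $\CG_2$ & 3 & $x^8+\lambda x^6+\mu x^4+\nu x^2+1$ & $2,2,2,2$ & $(2,1)$\\
$\CG_4$ & $\CG_2$ & 2 & $x(x^2-1)(x^4+\lambda x^2+\mu)$ & $2,2,2,1,1$ & $(1,2)$\\
$\CG_2^3$ & $\DG_4$ & 2 & $(x^4+\lambda x^2+1)(x^4+\mu x^2+1)$ & $4,4$ & $(4,1)$\\
$\CG_2\times\CG_4$ & $\DG_4$ & 1 & $(x^4-1)(x^4+\lambda x^2+1)$ & $4,2,2$ & $(2,2)$\\
$\DG_{12}$ & $\DG_6$ & 1 & $x(x^6+\lambda x^3+1)$ & $6,2$ & $(6,1)$\\
$\CG_2\times\DG_8$ & $\DG_8$ & 1 & $x^8+\lambda x^4+1$ & $8$ & $(8,1)$\\
$\CG_{14}$ & $\CG_7$ & 0 & $x^7-1$ & $7,1$ & $(1,7)$\\
$\UG_6$ & $\DG_{12}$ & 0 & $x(x^6-1)$ & $6,2$ & $(6,2)$\\
$\VG_8$ & $\DG_{16}$ & 0 & $x^8-1$ & $8$ & $(8,2)$\\
$\CG_2\times\SG_4$ & $\SG_4$ & 0 & $x^8+14x^4+1$ & $8$ & $(24,1)$\\
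\hline
\end{tabular}\medskip
\caption{The eleven strata and their pairs $(m,d)$}\label{tab:aut}
\end{table}

\subsection{Identification of the strata}

\begin{proposition}\label{prop:md}
One has $\#G=md$, and $(m,d)$ is as in Table~\ref{tab:aut}.
\end{proposition}
\begin{proof}
The relation $f\circ M=\chi(M)f$ defines a character $\chi$ of $G$ with kernel $S$. By Corollary~\ref{cor:sep}, a scalar $\rho$ is a value of $\chi$ if and only if $\rho f$ and $f$ have the same invariants, that is, if and only if $\rho^d=1$. Now $d$ divides $14$, because $\Delta(f)\neq0$. So $\chi(G)$ has order $d$, and $\#G=md$.

It remains to find $d$. For $f=x^7z-z^8$, the matrix $\mathrm{diag}(\zeta_7,\zeta_7^{-1})$ multiplies $f$ by $\zeta_7^{-1}$, so $d=7$. In all the other rows $G$ is generated by involutions, so $d\le2$. An involution is conjugate to $\mathrm{diag}(\zeta_4,\zeta_4^{-1})$, which multiplies $x^nz^{8-n}$ by $(-1)^n$. An octic odd in $x$ vanishes at $0$ and $\infty$, and a separable octic even in $x$ vanishes at neither. Thus $\chi=-1$ on exactly those involutions which fix a root. Therefore $d=2$ if and only if some root has a stabilizer of even order, and this is read from the orbit sizes.
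\end{proof}

The eleven pairs are distinct, so $(m,d)$ determines $\Aut(C)$. To turn this into equations, fix the pair $(m_0,d_0)$ of a row. Expand $\Phi^{1/m_0}=T^{24/m_0}(1+\cdots)$ in powers of $1/T$ by the binomial formula, which only involves division by $2$ and $3$, and let $\Psi_{m_0}$ be the polynomial part. Its coefficients are in $\ii[1/\Delta]$. By Proposition~\ref{prop:Phi}, the equations
\begin{equation}\label{eq:strata}
\Phi=(\Psi_{m_0})^{m_0},\qquad j_i=0\ \text{ for all $i$ not divisible by $d_0$}
\end{equation}
hold if and only if $m_0\mid m$ and $d_0\mid d$. So the stratum of $(m_0,d_0)$ is the locus \eqref{eq:strata} with the loci of the proper multiples of $(m_0,d_0)$ removed. This proves part (2). Part (3) now follows from Proposition~\ref{prop:cov} and Corollary~\ref{cor:lists}.

\begin{remark}
The divisibility order on the eleven pairs is exactly the diagram of inclusions drawn in \cite[\S3.1]{LR12}. Hence \eqref{eq:strata} defines the same closed loci as the systems listed in \cite[\S3.2]{LR12}. For instance, the $24$ equations given there for $\DG_4$ say that $\Phi$ is a square.
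\end{remark}

\section{Fields of definition}

\subsection{The field of moduli}\label{sec:moduli}

Suppose that $C$ is isomorphic to all its conjugates under $\Gamma$, as happens when $k$ is its field of moduli. Then the weighted class of $(J_i(f))$ is fixed by $\Gamma$, and by Lemma~\ref{lem:wps} we can scale $f$ so that all the $j_i$ lie in $k$. Conversely, if the $j_i$ lie in $k$, the isomorphism class of $C$ is fixed by $\Gamma$ (Corollary~\ref{cor:sep}).

We now assume $j_i\in k$ and prove part (4), by increasing dimension of the stratum. A linear factor of $\Phi$ provides an octic with these invariants over a finite extension of $k$. So we may treat $f$, $W$ and $G$ as known.

\begin{remark}\label{rem:imperfect}
Let $k$ be imperfect. The polynomial $\Psi_m$ has coefficients in $k$, and its roots $\sum a_iu_i$ are distinct. They are therefore separable over $k(u_2,\ldots,u_7)$, so the $a_i$ lie in the separable closure $k^{s}$ of $k$. We may thus take $f=F_a$ over $k^s$. The constructions below only require roots of separable polynomials. They take place in $k^s$, and the proofs hold with $\Gamma=\Gal(k^s/k)$.
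\end{remark}

\subsection{Strata of dimension 0 and 1}

\begin{proposition}
On these strata, take $a\in\Sigma$ with $e(a)$ minimal. Its class has a representative $b\in k^6$, and $y^2=F_b$ is a model of $C$.
\end{proposition}
\begin{proof}
By Table~\ref{tab:aut}, $G$ has a single orbit of largest size in $W$. By Lemma~\ref{lem:orbits}, the elements of $\Sigma$ with $e$ minimal thus have the same class. The group $\Gamma$ preserves $\Sigma$ and $e$, so it fixes this class, and Lemma~\ref{lem:wps} gives $b$. The roots of $F_b$ are those of $F_a$ up to scaling.
\end{proof}

\subsection{Strata of dimension 2}\label{sec:dim2}

Both strata are governed by the same object. A \emph{configuration} is a set of five points of $\PP^1$ split into a pair and a triple. It is \emph{rigid} if no homography other than the identity preserves both the pair and the triple. A configuration gives a set $W$ of eight points in two ways.
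\begin{itemize}
\item[(A)] Let $\pi:\PP^1\to\PP^1$ be the Galois cover with group $H=\CG_2$ branched at the pair. Let $W$ be the preimage of the five points.
\item[(B)] Let $\pi:\PP^1\to\PP^1$ be the Galois cover with group $H=\DG_4$ branched at the triple. Let $W$ be the preimage of the pair.
\end{itemize}
In both cases the cover is unique up to isomorphism. Indeed, its function field is obtained by adjoining square roots of the functions whose divisor is the difference of two branch points.

\begin{lemma}\label{lem:bij}
Construction {\rm(A)}, resp.\ {\rm(B)}, is a $\Gamma$-equivariant bijection from the rigid configurations up to homography to the isomorphism classes of curves with group $\CG_4$, resp.\ $\CG_2^3$.
\end{lemma}
\begin{proof}
By uniqueness of the cover, the curve depends only on the class of the configuration, and every symmetry of the configuration lifts. So the group of symmetries is $N_G(H)/H$.

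In case (A) an involution fixes a root, so $d=2$. In case (B) no involution of $H$ fixes a root, so $H\subset S$ and $4\mid m$. In both cases Table~\ref{tab:aut} shows that $[G:H]$ is $1$ or even. A $2$-subgroup of even index is strictly contained in its normalizer. Hence the configuration is rigid if and only if $G=H$, that is, if and only if $\Aut(C)$ is $\CG_4$, resp.\ $\CG_2^3$.

Conversely, the orbit sizes show that a curve with one of these groups arises from a configuration on $\PP^1/G$. It arises from no other, since we must have $H=G$.
\end{proof}

\begin{lemma}\label{lem:conf}
Up to homography, the rigid configurations are those whose pair is $XZ=0$ and whose triple is $U=0$, where $U$ is a separable cubic prime to $XZ$ of one of the two types
\[
U=X^3+X^2Z+wZ^3,\qquad U=sX^3+X^2Z+XZ^2+s'Z^3\quad(s\ne s').
\]
The type together with $w$, resp.\ $\{s,s'\}$, is a complete invariant.
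\end{lemma}
\begin{proof}
Send the pair to $\{0,\infty\}$. The triple becomes $b_0X^3+b_1X^2Z+b_2XZ^2+b_3Z^3=0$ with $b_0b_3\ne0$. What remains allowed is to scale $X$ and $Z$ and to exchange them. If $b_1=b_2=0$, there is a symmetry of order $3$.

If exactly one of $b_1,b_2$ vanishes, we may assume that it is $b_2$. A unique scaling of $X/Z$ then gives the first type, with $w=b_0^2b_3/b_1^3$, and there is no symmetry.

If $b_1b_2\ne0$, a unique scaling of $X/Z$ gives the second shape, with $s=b_0b_2/b_1^2$ and $s'=b_1b_3/b_2^2$. Exchanging $X$ and $Z$ exchanges $s$ and $s'$, so there is a symmetry if and only if $s=s'$.
\end{proof}

\begin{proposition}
If $\Aut(C)$ is $\CG_4$ or $\CG_2^3$, then \eqref{eq:C4}, resp.\ \eqref{eq:C23}, is a hyperelliptic equation of $C$ over $k$.
\end{proposition}
\begin{proof}
By the two lemmas, $w$, resp.\ $s+s'$ and $ss'$, lie in $k$. Put $(\ell,\ell')=(x,z)$ for the first type, and $(\ell,\ell')=(x+sz,\,x+s'z)$ for the second. The forms $\ell\ell'$, $U(\ell,\ell')$ and $U(\ell^2,\ell'^2)$ have coefficients in $k$, because for the second type they are symmetric in $s$ and $s'$.

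In case (A) we can take $\pi=(\ell^2:\ell'^2)$, and we get
\begin{equation}\label{eq:C4}
y^2=\ell\ell'\cdot U(\ell^2,\ell'^2).
\end{equation}

In case (B) we start from the configuration $\ell\ell'=0$, $U(\ell,\ell')=0$, which is defined over $k$. Send to $\infty$ a $k$-point outside the triple, and translate. The triple becomes $X^3+\alpha XZ^2+\beta Z^3=0$ and the pair $V(X,Z)=0$, with $\alpha,\beta$ and $V$ over $k$. Let $\pi$ be the map induced on the $x$-line by doubling on the elliptic curve $y^2=x^3+\alpha x+\beta$. It is the quotient by the translations of order dividing $2$, and it is branched at the roots of the cubic. The duplication formula gives
\begin{equation}\label{eq:C23}
y^2=V\bigl(x^4-2\alpha x^2z^2-8\beta xz^3+\alpha^2z^4,\ 4z(x^3+\alpha xz^2+\beta z^3)\bigr),
\end{equation}
as required.
\end{proof}

\subsection{Stratum of dimension 3}\label{sec:dim3}

\begin{proposition}
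If $\Aut(C)=\DG_4$, then $C$ has a hyperelliptic equation over an extension of $k$ of degree at most $2$.
\end{proposition}
\begin{proof}
Send the fixed points of the involution of $G$ to $0$ and $\infty$. They are not roots, so the curve becomes $y^2=x^8+b_1x^6+b_2x^4+b_3x^2+b_4$. The coordinate is unique up to $x\mapsto\rho x^{\pm1}$. Hence the isomorphism class of $C$ determines a set of at most two classes $(b_1:b_2:b_3:b_4)$, for the weights $1,2,3,4$. This set is stable under $\Gamma$. We apply Lemma~\ref{lem:wps} over the fixed field of the stabilizer of one of its elements.
\end{proof}

\subsection{Generic stratum}

The model below is the one of \cite{Mes91} and \cite[\S4.3]{LR12}.

\begin{proposition}
Assume that $\Aut(C)=\CG_2$, and let $\mathbf q=(q_1,q_2,q_3)$ be any triple of covariants of order $2$ independent at $f$. There are ternary forms $\qq\neq0$ and $\hh$ over $k$, of degrees $2$ and $4$, such that
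\begin{equation}\label{eq:QH}
\qq(\mathbf q(f))=0,\qquad \hh(\mathbf q(f))=f.
\end{equation}
The curve $\qq=0$, $y^2=\hh$ in $\PP(1,1,1,2)$ is a model of $C$. The conic $\qq=0$ is $k$-isomorphic to Mestre's conic. It has a $k$-point if and only if $C$ has a hyperelliptic equation over $k$.
\end{proposition}
\begin{proof}
Since $\mathbf q(f)$ is a basis of the quadratic forms, it maps $\PP^1$ isomorphically onto a conic, and the linear systems \eqref{eq:QH} in the coefficients of $\qq$ and $\hh$ have solutions with $\qq\ne0$. Their solution sets do not change when $f$ is replaced by $f\circ M$. By Corollary~\ref{cor:sep} they are stable under $\Gamma$. So the reduced echelon forms of the two systems have coefficients in $k$, and they give solutions over $k$. Pulling back $y^2=\hh$ by $\mathbf q(f)$, we find $y^2=f$.

Evaluation of quadratic forms at a point is the pairing $(\ ,\ )_2$ with the square of a linear form. Write this square as $\sum x_iq_i(f)$. It is isotropic, so $\sum A_{ij}x_ix_j=0$, and the image of the point under $\mathbf q(f)$ is $A\cdot(x_i)$. Thus the matrix $A$, whose entries are in $k$, carries Mestre's conic onto $\qq=0$.

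A $k$-point of the conic gives a parametrization over $k$, and substituting it in $\hh$ gives a hyperelliptic equation. Conversely, let $y^2=g$ be such an equation, so that $g=\rho\cdot f\circ M$ for some $\rho\in K^*$. Then $\rho^ij_i=J_i(g)\in k$ for all $i$, and $\rho\in k$ because $d=1$. Hence $f\circ M$ has coefficients in $k$, and $\mathbf q(f\circ M)$ parametrizes the conic over $k$.
\end{proof}

Such a triple is provided by \eqref{eq:qP}, so part (4) is proved.

\subsection{Curves over finite fields}

Let $k=\FF_q$ and let $\sigma$ be the Frobenius map $x\mapsto x^q$. The next two propositions give part (5). The first is the case $\PGL_2$ of Lang's theorem.

\begin{proposition}\label{prop:lang}
If $\sigma C\simeq C$, one can construct a hyperelliptic equation of $C$ over $\FF_q$.
\end{proposition}
\begin{proof}
Find a homography $M$ with $M(\sigma W)=W$, by trying the possible images of three points. The map $\theta=M\circ\sigma$ preserves $W$. It has degree $q$ and zero derivative, so it has $q+1$ distinct fixed points. Choose the coordinate so that three of them are $0,1,\infty$. Then $\theta$ is still a homography composed with $\sigma$, and this homography fixes $0,1,\infty$. So $\theta=\sigma$, and $W$ is defined over $\FF_q$ in this coordinate.
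\end{proof}

\begin{proposition}
Each stratum of dimension $0$, $1$, $2$ contains respectively $1$, $q-3$, $q^2-2q+2$ classes of curves with a model over $\FF_q$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:lang} we have to count the classes fixed by $\sigma$. Dimension $0$ is clear.

\emph{Dimension $1$.} In the three rows, the group is $G_n=\langle\zeta_nx,\,1/x\rangle$ with $n=2,3,4$, and the model is separable when $\lambda^2\ne4$. The quotient map $x\mapsto x^n+x^{-n}$ is branched at $2,-2,\infty$, and it sends the free orbit of roots to $-\lambda$. The branch point $\infty$ is distinguished from the other two: by its ramification index if $n>2$, and by not lying under $W$ if $n=2$. So an isomorphism between two of these models which normalizes $G_n$ induces $\pm\mathrm{id}$ on the quotient. The map $x\mapsto\zeta_{2n}x$ induces $-\mathrm{id}$. Hence $\lambda^2$ is a complete invariant on the stratum, and we must count the $\lambda^2\in\FF_q\setminus\{4\}$ for which $G=G_n$.

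The value $0$ is excluded, since $x\mapsto\zeta_{2n}x$ is then in $G$. For $\lambda\ne0$, the group $G_n$ is its own normalizer in $G$. If moreover $G\ne G_n$, Table~\ref{tab:aut} leaves only $G=\DG_{12}$ for $n=2$, and $G=\SG_4$ for $n=3,4$. Each of these groups belongs to a single curve, and its subgroups isomorphic to $G_n$ are conjugate. So at most one more value of $\lambda^2$ is excluded. This value exists. For $n=4$ it is $14^2$, and also for $n=2$, because
\[
2(x^4-1)(x^4+14x^2+1)=(x+1)(x-1)\bigl((x+1)^6+(x-1)^6\bigr).
\]
For $n=3$, the stabilizer of a diagonal of the cube has orbits of sizes $6$ and $2$ on the vertices, so the last curve of the table belongs to the family. It has $\lambda\neq0$, since $\lambda=0$ gives $\UG_6$. There remain $q-3$ values.

\emph{Dimension $2$.} We use Lemmas~\ref{lem:bij} and~\ref{lem:conf}. The cubic of the first type has discriminant $-w(4+27w)$, which gives $q-2$ classes. For the second type we count the pairs $(s+s',ss')\in\FF_q^2$ such that $ss'\ne0$ and the discriminant
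\[
1-4(s+s')+18ss'-27(ss')^2
\]
is non-zero. There are $(q-1)^2$ of them. For $s=s'$ the discriminant is $(1+s)(1-3s)^3$, so $q-3$ of these pairs have $s=s'$ and must be removed. The total is $(q-2)+(q-1)^2-(q-3)=q^2-2q+2$.
\end{proof}

\section{Conclusion}

The genus matters only through Table~\ref{tab:aut} and its consequences. For any $g\ge2$, in characteristic $0$ or $p>2g+1$, a separable form of degree $2g+2$ has $g$ frames above each root, and Lemma~\ref{lem:frames} and Propositions~\ref{prop:Phi} and~\ref{prop:cov} hold with the same proofs, $24$ being replaced by $g(2g+2)$. In particular every hyperelliptic curve without extra automorphisms has a non-singular conic in these characteristics. A conceptual proof of this fact, valid in every genus, was asked for in the conclusion of \cite{LR12}. It would be useful to know whether frames also explain why covariants of very small degree are enough in genus $3$.

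\end{document}
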